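\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Poincar\'e type rigidity for circle bundles]{An elementary proof of Xiao's Poincar\'e type rigidity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiao proved that a nonconstant local CR map between the circle bundles attached to generic norms of bounded symmetric domains extends to a rational biholomorphism of the disk bundles, and in higher rank to an isomorphism of Hermitian line bundles. We give a short proof of the full theorem. The main step compares the terms of order one and two in the polarized mapping equation. No algebraicity theorem, monodromy argument, extension of isometries or curvature theory is needed. The Poincar\'e--Tanaka--Alexander theorem, which is the rank one case, is proved along the way.
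\end{abstract}

\maketitle

\section{Introduction}

Let $\BB^{n+1}$, $n\ge 1$, be the unit ball of $\CC^{n+1}$. The model for the results of this note is the following theorem of Poincar\'e \cite{Po}, Tanaka \cite{Ta} and Alexander \cite{Al}.

\smallskip

{\bf Theorem 1.} {\it A nonconstant germ of a holomorphic map from $\CC^{n+1}$ to $\CC^{n+1}$, at a point of $\partial\BB^{n+1}$, which carries $\partial\BB^{n+1}$ into itself is the germ of an automorphism of $\BB^{n+1}$.}

\smallskip

Analogues for boundaries of bounded symmetric domains were obtained by Tumanov--Khenkin \cite{TK} and Mok--Ng \cite{MN}. Xiao \cite{X} generalized Theorem 1 in another direction: he viewed $\BB^{n+1}$ as a disk bundle over $\BB^n$, and replaced the base by an arbitrary bounded symmetric domain. Our purpose is to prove his theorem by a short local computation.

We first fix the terminology. Bounded symmetric domains are taken in their Harish-Chandra realizations. The Bergman kernel of an irreducible one is a constant multiple of $N(z,\ol w)^{-\gamma}$, where $\gamma$ is the genus and $N$ is a Hermitian polynomial with $N(0,0)=1$, called the generic norm. The next definition is from \cite{X}.

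\begin{definition}\label{D1}
Let $\Om=B_1\times\cdots\times B_l\subseteq\CC^n$, where $B_j$ is an irreducible bounded symmetric domain with generic norm $N_j$. A generic norm of $\Om$ is a product
\begin{equation}\label{rho}
\rho(z,\ol w)=\prod_{j=1}^l N_j(z_j,\ol{w_j})^{k_j}
\end{equation}
in which the $k_j$ are positive integers and $\min_j k_j=1$. The associated disk and circle bundles are
\begin{align*}
D(\Om,\rho)&=\{(z,\xi)\in\Om\times\CC:|\xi|^2<\rho(z,\ol z)\},\\
\Sigma(\Om,\rho)&=\{(z,\xi)\in\Om\times\CC:|\xi|^2=\rho(z,\ol z)\}.
\end{align*}
\end{definition}

\begin{definition}\label{D2}
Given two such pairs $(\Om_1,\rho_1)$ and $(\Om_2,\rho_2)$, a bundle isomorphism is a map $\Om_1\times\CC\to\Om_2\times\CC$ of the form
\begin{equation}\label{iso}
(z,\xi)\mapsto(\psi(z),\xi\phi(z)),\qquad \rho_2(\psi(z),\ol{\psi(z)})=|\phi(z)|^2\rho_1(z,\ol z),
\end{equation}
where $\psi:\Om_1\to\Om_2$ is biholomorphic and $\phi$ is holomorphic on $\Om_1$. We call it rational if $\psi$, $\psi^{-1}$ and $\phi$ are rational.
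\end{definition}

These maps are exactly the norm-preserving holomorphic isomorphisms between the Hermitian line bundles $(\Om_i\times\CC,\rho_i^{-1})$. In particular they identify the two disk bundles, and the two circle bundles. Compositions and inverses of (rational) bundle isomorphisms are of the same kind. We can now state Theorem 1.4 of \cite{X}, together with Remark 1.5 there.

\begin{theorem}[Xiao]\label{T1}
For $i=1,2$, let $\Om_i\subseteq\CC^n$ be a bounded symmetric domain, not necessarily irreducible, with a generic norm $\rho_i$, and put $\om_i=-\sqrt{-1}\,\partial\ol\partial\log\rho_i$. Let $M$ be a connected open subset of $\Sigma(\Om_1,\rho_1)$, and let $F:M\to\Sigma(\Om_2,\rho_2)$ be a nonconstant continuous CR map. Then:

(1) $F$ extends to a rational biholomorphism $D(\Om_1,\rho_1)\to D(\Om_2,\rho_2)$.

(2) There is a biholomorphic isometry $(\Om_1,\om_1)\to(\Om_2,\om_2)$.

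(3) If one of $\Om_1,\Om_2$ has rank at least two, $F$ extends to a rational bundle isomorphism.
\end{theorem}

\begin{remark}\label{R1}
As in \cite{X}, we pass from CR maps to holomorphic maps by the regularity theorem of Pinchuk--Tsyganov \cite{PT}: if $M,M'\subseteq\CC^m$, $m\ge2$, are real analytic strongly pseudoconvex hypersurfaces, then every continuous CR map $M\to M'$ is the restriction of a map holomorphic near $M$. Apart from this, we quote only the textbook properties of bounded symmetric domains listed in \S2.1. In particular, we use neither Theorem 1 nor any result of \cite{X}.
\end{remark}

Xiao uses the maps $(z,\xi^2)$ and $(z,\sqrt\xi)$ to show that the condition $\min_jk_j=1$ cannot be dropped. Our argument also shows that, in higher rank, powers of $\xi$ are the only way in which the theorem can fail.

\begin{corollary}\label{C1}
In Theorem \ref{T1}, allow the exponents in $\rho_1$ and $\rho_2$ to be arbitrary positive real numbers, and assume that one of $\Om_1,\Om_2$ has rank at least two. Then $F(z,\xi)=(\psi(z),\xi^\la\phi(z))$ for some $\la>0$ and some branch of $\xi^\la$. Here $\psi:\Om_1\to\Om_2$ is biholomorphic, $\phi$ is holomorphic on $\Om_1$, and $\rho_2(\psi,\ol\psi)=|\phi|^2\rho_1^\la$.
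\end{corollary}

The proof in \cite{X} is the only earlier proof of Theorem \ref{T1} that we know of. It starts from Webster's algebraicity theorem \cite{W2}, and obtains rationality by a monodromy argument, which requires results of Huang--Zaitsev \cite{HZ} at boundary points of the disk bundle lying outside the circle bundle. It then shows that $F$ is a local isometry of certain complete K\"ahler metrics, extends this isometry, and concludes by determining the automorphisms of the disk bundle through the Wong--Rosay theorem.

We instead find $F$ explicitly near one point, so that no extension problem arises. By homogeneity we may assume that $F=(f,g)$ fixes $o=(0,1)$. The first order terms of the polarized mapping equation show that $F$ is linear fractional on the hyperplane $\{\xi=1\}$. The second order terms then give
\[
\ip{f_\xi(o)}{f_z(o)w}\,P_1(z,\ol w)=0\quad\text{whenever } z\perp w,
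\]
where $P_1$ is the part of $\rho_1$ of bidegree $(2,2)$. In higher rank this forces $f_\xi(o)=0$. Since all points of the circle bundle are alike, $F$ preserves the fibers, and it follows quickly that $F$ is linear. In rank one, the first order information leads directly to Theorem 1.

The ingredients have classical sources. Polarization, that is, the invariance of Segre varieties, is the method of Webster \cite{W2} and is also used in \cite{X}; for the second order geometry of Segre varieties see Chern \cite{C} and Faran \cite{Fa}. Our treatment of the sphere is a variant of the familiar computation of the isotropy group of a hyperquadric (cf.\ Chern--Moser \cite{CM}). The principle that a transversal derivative such as $f_\xi(o)$ is no longer a free parameter on a non-spherical hypersurface appears in the work of Beloshapka \cite{Be} and Kruzhilin--Loboda \cite{KL}. The restriction of $P_1$ to orthogonal pairs is an elementary substitute for the Chern--Moser tensor, which Webster \cite{W1} identified with the Bochner tensor of the base (see also \cite[\S2]{KSS}). Huang--Zhang \cite{HZh} similarly discard trace terms by evaluating on Levi null vectors. None of these results is needed below.

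In \S2 we prove three simple lemmas on generic norms and circle bundles. Theorem \ref{T1} is proved in \S3, and Corollary \ref{C1} in \S4.

\section{Some preparations}

Throughout this section $\Om$ and $\rho$ are as in Definition \ref{D1}, and $\Sigma=\Sigma(\Om,\rho)$.

\subsection{Generic norms}

An irreducible bounded symmetric domain $B$ of rank $r$ and its generic norm $N$ have the following standard properties (see \cite{Lo}, \cite{FK}).

\begin{itemize}
\item[(a)] $N(z,\ol w)$ has no zeros on $B\times B$, and $N(z,\ol z)$ is positive on $B$ and zero on $\partial B$.
\item[(b)] $N=1+N^{(1)}+\cdots+N^{(r)}$, where $N^{(k)}$ has bidegree $(k,k)$ in $(z,\ol w)$ and $-N^{(1)}$ is a positive definite Hermitian form.
\item[(c)] (Polydisc theorem.) There are vectors $e_1,\dots,e_r$ such that, for all $s,t\in\CC^r$, one has $N\big(\sum s_je_j,\ol{\sum t_je_j}\big)=\prod(1-s_j\ol{t_j})$.
\item[(d)] The automorphisms of $B$ are rational and act transitively.
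\end{itemize}

By (b) we can write
\begin{equation}\label{exp}
\rho(z,\ol w)=1-\ip zw+P(z,\ol w)+\cdots,
\end{equation}
where $\ip{\cdot}{\cdot}$ is a Hermitian inner product on $\CC^n$, linear in the first variable, $P$ has bidegree $(2,2)$, and the omitted terms have bidegrees $(k,k)$ with $k\ge3$. In particular $\rho(z,0)=1$. If $\Om$ has rank one, then $\rho=1-\ip zw$.

\begin{lemma}\label{L1}
(1) $\Om$ is the connected component of $\{z\in\CC^n:\rho(z,\ol z)>0\}$ containing $0$.

(2) There is $e\in\CC^n$ such that $\rho(se,\ol{te})=1-s\ol t$ for all $s,t\in\CC$.

(3) If $\rank\Om\ge2$, there is a nonempty open set of vectors $w$ for each of which some $z$ satisfies $\ip zw=0$ and $P(z,\ol w)\ne0$.
\end{lemma}

\begin{proof}
Part (1) follows from (a), and part (2) from (c) applied to a factor with $k_j=1$. If $\rank\Om\ge2$, then (c) provides vectors $e_1,e_2$, from one factor or from two, on whose span $\rho=(1-s_1\ol{t_1})^k(1-s_2\ol{t_2})^m$ with $k,m>0$. For $z_0=me_1-ke_2$ and $w_0=e_1+e_2$ we get
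\[
\rho(sz_0,\ol{w_0})=(1-ms)^k(1+ks)^m=1-\tfrac12km(k+m)s^2+O(s^3).
\]
Thus $\ip{z_0}{w_0}=0$ and $P(z_0,\ol{w_0})\neq0$. For $w$ near $w_0$, let $z$ be the orthogonal projection of $z_0$ to $w^\perp$. By continuity $P(z,\ol w)\ne0$.
\end{proof}

\subsection{The circle bundle}

The automorphisms in the next lemma are well known (cf.\ \cite{WYZR}, \cite[\S2.4]{X}). Put $o=(0,1)\in\Sigma$.

\begin{lemma}\label{L2}
For each $p\in\Sigma$ there is a rational bundle isomorphism $T_p$ of $(\Om,\rho)$ onto itself with $T_p(p)=o$.
\end{lemma}

\begin{proof}
Write $p=(b,\beta)$. By (d), there is a product $\psi$ of automorphisms of the factors of $\Om$ with $\psi(b)=0$. By the transformation law for the Bergman kernels of the factors, the quotient $\rho(z,\ol z)\rho(w,\ol w)/|\rho(z,\ol w)|^2$ is unchanged when $z,w$ are replaced by $\psi(z),\psi(w)$, because the Jacobians cancel. For $w=b$ this says that
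\[
\rho(\psi(z),\ol{\psi(z)})=\frac{|\beta|^2}{|\rho(z,\ol b)|^2}\,\rho(z,\ol z).
\]
So we may take $T_p(z,\xi)=\big(\psi(z),\,\xi\ol\beta/\rho(z,\ol b)\big)$.
\end{proof}

By \eqref{exp}, $T^{1,0}_o\Sigma=\CC^n\times\{0\}$, and the Levi form of $|\xi|^2-\rho$ on this space is $\ip\cdot\cdot$. Hence $\Sigma$ is strongly pseudoconvex at $o$, and by Lemma \ref{L2} everywhere.

\begin{lemma}\label{L3}
Let $h$ be holomorphic on a connected open set $U\subseteq\CC^{n+1}$. If $dh$ vanishes on $T^{1,0}\Sigma$ along a nonempty open subset of $U\cap\Sigma$, then $h$ is constant.
\end{lemma}

\begin{proof}
On that subset, $h$ is annihilated by the tangential vector fields of types $(1,0)$ and $(0,1)$, and hence by their brackets. Together these span the complexified tangent bundle of $\Sigma$, since the Levi form is nonzero. Thus $h$ is constant on a piece of a real hypersurface, and so on $U$.
\end{proof}

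\section{Proof of Theorem \ref{T1}}

Write $\Sigma_i=\Sigma(\Om_i,\rho_i)$. After linear changes of the variable $z$ in the source and the target, the inner products in \eqref{exp} for $\rho_1$ and $\rho_2$ are both the standard one. Let $P_1,P_2$ be the corresponding terms of bidegree $(2,2)$.

By Remark \ref{R1}, $F$ is holomorphic on a connected neighborhood of $M$, so it suffices to identify its germ at one point. By Lemma \ref{L3}, there is $p\in M$ such that $dF$ is not zero on $T_p^{1,0}\Sigma_1$. Replacing $F$ by $T_{F(p)}\circ F\circ T_p^{-1}$ does not affect the conclusions of the theorem. We may therefore assume:
\begin{itemize}
\item[$(*)$] $F$ is a holomorphic germ at $o$ which fixes $o$ and sends $\Sigma_1$ into $\Sigma_2$, and $dF(o)$ is not zero on $\CC^n\times\{0\}$.
\end{itemize}
For such a germ we write $F=(f,g)$, with $f$ valued in $\CC^n$ and $g$ in $\CC$, and we set
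\[
A=f_z(o)\in\CC^{n\times n},\qquad a=f_\xi(o)\in\CC^n,\qquad \la=g_\xi(o)\in\CC.
\]

\subsection{The mapping equation to second order}

The real analytic function $|g|^2-\rho_2(f,\ol f)$ vanishes on $\Sigma_1$, so near $o$ it is a real analytic multiple of $|\xi|^2-\rho_1(z,\ol z)$. Polarizing, we obtain for $(z,\xi)$ and $(w,\eta)$ near $o$
\begin{equation}\label{pol}
g(z,\xi)\,\ol{g(w,\eta)}=\rho_2\big(f(z,\xi),\ol{f(w,\eta)}\big)\quad\text{whenever }\ \xi\ol\eta=\rho_1(z,\ol w).
\end{equation}
The choice $(w,\eta)=o$ gives $g(z,1)\equiv1$. The choice $\eta=1$ then gives, with $w'=f(w,1)$,
\begin{equation}\label{key}
g\big(z,\rho_1(z,\ol w)\big)=\rho_2\Big(f\big(z,\rho_1(z,\ol w)\big),\ol{w'}\Big)\quad\text{for all small } z,w.
\end{equation}

\begin{proposition}\label{P1}
Let $F$ satisfy $(*)$.

(1) We have $\la>0$ and $\ip{Az}{Aw}=\la\ip zw$. The germ $F$ is biholomorphic, and
\begin{equation}\label{lf}
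f(w,1)=\tau(w)Aw,\qquad\text{where }\ \tau(w)=\frac{\la}{\la-\ip{Aw}a}.
\end{equation}

(2) If $\rank\Om_1\ge2$, then $a=0$.
\end{proposition}

\begin{proof}
(1) Fix a small $w$. Up to $O(\|z\|^2)$, the left side of \eqref{key} is $1-\la\ip zw$, and the right side is $1-\ip{Az-\ip zw a}{w'}$. Hence
\begin{equation}\label{first}
\ip{Az}{w'}=\big(\la+\ip a{w'}\big)\ip zw .
\end{equation}
Since $w'=Aw+O(\|w\|^2)$, the terms linear in $\ol w$ give $\ip{Az}{Aw}=\la\ip zw$. As $g_z(o)=0$, condition $(*)$ says that $A\ne0$. So $\la>0$, the matrix $A$ is invertible, and $\det dF(o)=\la\det A\neq0$. Substituting $\ip zw=\la^{-1}\ip{Az}{Aw}$ in \eqref{first}, we find
\begin{equation}\label{tau}
w'=\tau Aw,\qquad\text{where }\ \la\tau=\la+\ip{w'}a .
\end{equation}
Thus $\la\tau=\la+\tau\ip{Aw}a$, which is \eqref{lf}.

(2) Fix a small $w$ and any $z\perp w$. For small $s\in\CC$ put
\[
\xi_s=\rho_1(sz,\ol w)=1+s^2P_1(z,\ol w)+O(s^3).
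\]
Then
\begin{align*}
g(sz,\xi_s)&=1+s^2P_1(z,\ol w)\,\la+O(s^3),\\
f(sz,\xi_s)&=f(sz,1)+s^2P_1(z,\ol w)\,a+O(s^3).
\end{align*}
By (1), the vector $f(sz,1)=sAz+O(s^2)$ is a scalar multiple of $Az$, and is therefore orthogonal to $w'=\tau Aw$. So the coefficients of $s^2$ in \eqref{key}, taken at $(sz,w)$, give
\[
\la P_1(z,\ol w)=-\ip a{w'}P_1(z,\ol w)+P_2(Az,\ol{w'}).
\]
By \eqref{tau}, this reads $\la\ol\tau P_1(z,\ol w)=\ol\tau^2P_2(Az,\ol{Aw})$. Inserting the value of $\tau$, we obtain
\[
\big(\la-\ip a{Aw}\big)P_1(z,\ol w)=P_2(Az,\ol{Aw}).
\]
Replace $w$ by $\varepsilon w$, with $\varepsilon$ real and small, and compare the coefficients of $\varepsilon^3$. The result is
\[
\ip a{Aw}\,P_1(z,\ol w)=0\quad\text{whenever } z\perp w,
\]
where by homogeneity $w$ need no longer be small. By Lemma \ref{L1}(3), $\ip a{Aw}=0$ for all $w$ in a nonempty open set. Since $A$ is invertible, $a=0$.
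\end{proof}

\subsection{The higher rank case}

Suppose that one of $\Om_1,\Om_2$ has rank at least two. We show that $F$ is a linear bundle isomorphism. By Proposition \ref{P1}(1), the germ $F^{-1}$ exists and satisfies $(*)$ with the two hypersurfaces exchanged. So we may assume $\rank\Om_1\ge2$.

For each $p\in\Sigma_1$ near $o$, Proposition \ref{P1}(2) applies to $T_{F(p)}\circ F\circ T_p^{-1}$. It says that the differential of this map at $o$ preserves the vertical line $\{0\}\times\CC$. Differentials of bundle isomorphisms preserve this line too, so $f_\xi(p)=0$. Thus the holomorphic map $f_\xi$ vanishes on a real hypersurface, and hence identically. By \eqref{lf},
\[
f(z,\xi)=f(z,1)=Az.
\]
Taking $w=0$ in \eqref{pol} gives $g(z,\xi)\,\ol{g(0,1/\ol\xi)}=1$, so $g$ does not depend on $z$. Together with \eqref{key}, we have shown that
\begin{equation}\label{split}
F(z,\xi)=(Az,g(\xi)),\qquad g(\xi)\,\ol{g(1/\ol\xi)}=1,\qquad g\big(\rho_1(z,\ol w)\big)=\rho_2(Az,\ol{Aw}).
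\end{equation}

In the last identity take $z=se$ and $w=te$, with $e$ given by Lemma \ref{L1}(2) for $\rho_1$ and with $t\neq0$ small and fixed. Then $g(1-s\ol t)$ is a polynomial in $s$, so $g$ is a polynomial. The middle identity now holds for all $\xi\ne0$, and shows that $g$ has no zero other than $0$. Since $g(1)=1$ and $g'(1)=\la>0$, it follows that $g(\xi)=\xi^\la$ and that $\la$ is a positive integer. The same reasoning, applied to $F^{-1}=(A^{-1}z,g^{-1}(\xi))$ and the generic norm $\rho_2$, shows that $1/\la$ is a positive integer. Hence $\la=1$, and
\[
F(z,\xi)=(Az,\xi),\qquad \rho_2(Az,\ol{Az})=\rho_1(z,\ol z).
\]
The second equation is an identity of polynomials, so $A\Om_1=\Om_2$ by Lemma \ref{L1}(1). Thus $F$ is a linear bundle isomorphism, and $A^*\om_2=\om_1$. This proves all three parts of Theorem \ref{T1} in this case.

\subsection{The rank one case and end of the proof}

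Now let both domains have rank one. Then $\rho_1=\rho_2=1-\ip zw$, so part (2) of the theorem is clear, and both disk bundles equal $\BB^{n+1}$. It remains to show that $F$ is an automorphism of this ball.

Put $u=\xi-1$. Since $g(z,1)\equiv1$ and $\la\neq0$, on a small ball $U$ about $o$ we can write $g=1+\la u/q$, with $q$ holomorphic and zero-free. Let $\|z\|,\|w\|<\varepsilon$ with $\varepsilon$ small, and let $u=-\ip zw$. By \eqref{key} and \eqref{lf}, at the point $(z,1+u)$ we have $\la u/q=-\ol{\tau(w)}\ip f{Aw}$, that is,
\[
\ip{qf}{Aw}=-u\big(\la-\ip a{Aw}\big)=\ip{Az+ua}{Aw}.
\]
Fix $(z,u)$ with $\|z\|<\varepsilon$ and $0<|u|<\varepsilon\|z\|$. The vectors $w$ with $\|w\|<\varepsilon$ and $\ip zw=-u$ form a nonempty open subset of an affine hyperplane missing the origin, so they span $\CC^n$. Hence $qf=Az+ua$ on a nonempty open set. Therefore, on all of $U$,
\begin{equation}\label{qF}
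qF=(Az+ua,\ q+\la u).
\end{equation}

We claim that $q$ is affine. Write $Z=(z,1+u)$, and on the connected set $U\setminus\{u=0\}$ define the holomorphic function
\[
h=\frac{\la q-\la+\ip{Az}a}{u}.
\]
Expanding the squared norm of \eqref{qF} and using $\|Az\|^2=\la\|z\|^2$, we get
\begin{equation}\label{ball}
\big(\|qF\|^2-|q|^2\big)-\la\big(\|Z\|^2-1\big)=|u|^2\big(h+\ol h+\|a\|^2+\la^2-\la\big).
\end{equation}
The left side vanishes on $\Sigma_1$, so $h+\ol h$ is constant there. For a tangential vector field $L$ of type $(1,0)$ this gives $Lh=L(h+\ol h)=0$. By Lemma \ref{L3}, $h$ is constant. This proves the claim, and shows also that the right side of \eqref{ball} vanishes identically.

Thus $(q,qF)$ is an affine function of $Z$, and $|q|^2-\|qF\|^2=\la(1-\|Z\|^2)$. In other words, $F$ is the linear fractional map defined by a matrix in $\sqrt\la\,U(1,n+1)$. It is therefore a rational automorphism of $\BB^{n+1}$. The proof of Theorem \ref{T1} is complete. \qed

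\section{Proof of Corollary \ref{C1}}

For real exponents, \eqref{rho} defines $\rho(z,\ol w)$ on the convex set $\Om\times\Om$ by (a), and \eqref{exp} is its Taylor series at the origin. Lemmas \ref{L1}(3), \ref{L2} and \ref{L3} hold with the same proofs, except that $T_p$ need not be rational. In \S3, no other property of the exponents was used up to and including \eqref{split}. So, after composing with bundle isomorphisms and possibly inverting, we may assume that \eqref{split} holds near $o$. These operations preserve the asserted form of $F$.

The values of $\rho_1(z,\ol w)$ for small $z,w$ fill a neighborhood of $1$. Hence \eqref{pol} and \eqref{split} give $g(\xi)\ol{g(\eta)}=g(\xi\ol\eta)$ for $\xi,\eta$ near $1$. Differentiating in $\ol\eta$ at $\eta=1$ gives $\la g=\xi g'$, so $g=\xi^\la$. Consequently $\rho_2(Az,\ol{Az})=\rho_1(z,\ol z)^\la$ near $0$. By analyticity and continuity this holds on the closure of the convex domain $V=\Om_1\cap A^{-1}\Om_2$. At a point of $\partial V$ one side vanishes by (a), and hence both do. So $\partial V$ meets neither $\Om_1$ nor $A^{-1}\Om_2$, and by connectedness $\Om_1=V=A^{-1}\Om_2$. Thus the germ $F=(Az,\xi^\la)$ has the asserted form, and the formula persists along $M$ by analytic continuation. \qed

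\end{document}
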